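\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Compressing quantum sources with memory in polynomial time via polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mixing quantum hidden Markov source, or finitely correlated state, can be compressed to its von Neumann entropy rate. The known circuits need size exponential in $1/\e$ to come within $\e$ of this rate. It is shown that polynomial size suffices. Polar transforms split the correlated qubits into three extremal kinds, and two of these can be erased reversibly. The erasure uses a second result: the optimal measurement distinguishing two locally purified matrix product states of bounded bond dimension can be performed in polynomial time.
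\end{abstract}

\section{Introduction}

Polarization is due to Ar\i kan \cite{ari,ari3}. For a memoryless binary source it takes the following form.

\begin{thm}\cite{ari3}
Let $n$ be a power of 2 and $G_n=\bigl[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\bigr]^{\otimes\log n}$. If $X^n$ has i.i.d.\ binary entries and $Y^n=X^nG_n$ over $\F_2$, then for each $\e>0$ only $o(n)$ of the entropies $H(Y_i|Y^{i-1})$ lie in $(\e,1-\e)$.
\end{thm}

Abbe \cite{abbe} applied $G_n$ to every row of an $m\times n$ matrix with i.i.d.\ columns. He showed that the dependencies within a column, however complicated, become extremal: almost every transformed entry is either fresh randomness or determined by other entries. This paper uses that idea when the columns are quantum states, to solve the problem of efficient compression for quantum sources with finite memory.

Schumacher \cite{schu} proved that a memoryless quantum source can be compressed to its von Neumann entropy. Cleve and DiVincenzo \cite{cd} gave efficient circuits, and \cite{wmp} gives circuits based on polar codes. These rely on the source being diagonal in a product basis. The coding theorem extends to ergodic sources \cite{pm,ky,bs}, but the encoders there project on typical subspaces and come with no efficient implementation. Some structure is necessary, since optimal compression of general efficiently preparable states is hard under cryptographic assumptions \cite{uhl}.

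The basic structured model is the finitely correlated state \cite{fnw}, the quantum form of a hidden Markov source. Classical hidden Markov sources can be compressed within $\e$ of their entropy rate at a cost polynomial in $1/\e$, by arithmetic coding or by polar codes \cite{gns}. Both methods compute probabilities conditioned on the past symbols. A quantum encoder cannot read these symbols without damaging the state. To our knowledge, the best general method has been to diagonalize short blocks by brute force. In polynomial time this stores $N$ symbols with a redundancy of order $N/\log N$ (Section \ref{blocks}).

Here the redundancy is reduced to $N^{1-\Omega(1)}$ for every mixing finitely correlated source, still in polynomial time. As in \cite{gns}, the columns of the matrix are long blocks of the source and the rows are treated in turn. A new extremal dependency appears: a qubit may look uniform when measured and yet carry no entropy, because it is entangled with later qubits. Such a qubit is erased by running a decoder for phase flips backwards. The amplitude and phase description of polar transforms comes from \cite{rdr}, and the coherent use of such decoders is familiar from state merging \cite{br}.

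The phase decoder must distinguish mixed states of many qubits. For general efficiently preparable states this is hard for quantum statistical zero knowledge \cite{wat}. The closest algorithm we know is belief propagation with quantum messages \cite{renes,pr}, which is optimal for tree-like codes over pure-state channels. Its extension to mixed states \cite{bmp} is not optimal in general. We give a different algorithm, which is optimal for mixed states with a tree or chain structure.

The following notation is used.
\begin{itemize}
\item Logarithms are in base 2, $H$ is the von Neumann entropy, and $\mu=1/220$.
\item $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Hilbert--Schmidt norms. Also $|X|=(X^*X)^{1/2}$ and $\im X=(X-X^*)/2i$.
\item $\Z^x\ket{y}=(-1)^{x\cdot y}\ket{y}$. To \emph{dephase} a qubit is to apply $\Z$ to it with probability $1/2$.
\item A \emph{binary source} is a pair $\rho=(\rho_0,\rho_1)$ of positive semidefinite operators of total trace 1. It describes a bit $X$ with quantum side information $B$, and $h(\rho)=H(X|B)$. The least probability of error in guessing $X$ from $B$ is $P_e(\rho)=\frac12(1-\|\rho_0-\rho_1\|_1)$.
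\item Circuits use one- and two-qubit gates. Their \emph{size} counts gates and qubits. When a circuit is computed, its gates are given to polynomially many bits.
\end{itemize}

\subsection{Comment on quantum compressors}

\begin{definition}
Let $\omega$ be a state of $M$ qubits. A \emph{$(k,\delta)$-compressor} for $\omega$ is a unitary circuit, acting on these qubits and on ancillas in state $\ket0$, with $k$ designated output qubits. On input $\omega$, all the other output qubits must be found in state $\ket0$ with probability at least $1-\delta$.
\end{definition}

One stores the $k$ designated qubits. To decompress, one supplies fresh zeros and runs the circuit backwards.

\begin{lemma}\label{comp}
This procedure has entanglement fidelity at least $(1-\delta)^2$. Moreover, every $(k,\delta)$-compressor has $k\geq H(\omega)-\delta M-1$.
\end{lemma}

The proof is in Appendix A.

\subsection{Comment on the use of blocks}\label{blocks}

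\begin{definition}\label{hms}
A \emph{quantum hidden Markov source} is a channel from a memory $\C^D$ to $a$ emitted qubits and the memory. Let $\Phi$ be the channel induced on the memory. The source is \emph{mixing} if $\Phi^t(\xi)\to\pi$ for some state $\pi$ and all states $\xi$. Starting the memory in $\pi$, let $\rho^{(N)}$ be the state of the first $N$ symbols. The entropy rate is $s=\lim H(\rho^{(N)})/N$.
\end{definition}

One can treat blocks of $L$ symbols as letters, and use \cite{cd} in the eigenbasis of $\rho^{(L)}$. This wastes $H(\rho^{(L)})-Ls$ qubits per block. By strong subadditivity the waste is at least $H(\rho^{(1)})-s$, which is positive unless the source is memoryless. A gap $\e$ therefore requires $L=\Omega(1/\e)$, and a generic change of basis on $L$ symbols takes $2^{\Omega(L)}$ gates. The scheme below also uses blocks, but never diagonalizes them.

\section{Results}

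We state the polarization phenomenon first, then the measurement that makes it usable, and then the compression theorems.

\subsection{Matrix polarization}

Let $\sigma$ be any state of $m$ qubits and $n$ a power of 2. Arrange $n$ copies of $\sigma$ as the columns of a matrix. Apply the CNOT circuit $\ket z\mapsto\ket{zG_n}$ to every row, and call the resulting state $\omega$. Order the $mn$ positions row by row. Let $Y$ be the outcome of measuring $\omega$ in the computational basis, and let $\omega_{<p}$ be $\omega$ with the positions before $p$ dephased. Define
\begin{align*}
a_p&=\text{the least error probability in guessing $Y_p$ from $Y_{<p}$},\\
b_p&=P_e\bigl(\tfrac12\,\omega_{<p},\ \tfrac12\,\Z_p\,\omega_{<p}\,\Z_p\bigr).
\end{align*}

\begin{thm}\label{main}
Let $\e=2^{-n^\mu}$.
\begin{itemize}
\item For all but $3mn^{1-\mu}$ positions, $(a_p,b_p)$ is within $\e/2$ in each coordinate of $(0,\frac12)$, $(\frac12,0)$ or $(\frac12,\frac12)$.
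\item At most $nH(\sigma)+6mn^{1-\mu}$ positions have $\min(a_p,b_p)>\e/2$.
\item No position has $\max(a_p,b_p)\leq1/9$.
\end{itemize}
\end{thm}

We call the three kinds of position \emph{determined}, \emph{coherent} and \emph{random}. When $\sigma$ is diagonal, no position is coherent, and one is back in the setting of \cite{abbe} with the rows taken in turn. The second item says that the random positions are about as few as the entropy permits.

\subsection{Discrimination results}

\begin{definition}\label{tree}
A \emph{family of width $q$} is a list $(R_x)$ of at most $q$ operators on a register of qubits, each with $\|R_x\|_1\leq1$. A \emph{tree of width $q$} is a binary tree with such a family at each node. The family at a leaf acts on one qubit. The family at an inner node is obtained from those of its children by
\begin{equation}\label{comb}
R'_z=\sum_{x,y}S_{zxy}\otimes R_x\otimes\tilde R_y ,
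\end{equation}
where the $S_{zxy}$ have norm at most 1 and either are scalars or act on one new qubit.
\end{definition}

\begin{thm}\label{disc}
Let a binary source $\rho$ be the root family of a tree of depth $d\geq1$ and width $q\geq2$, and let $0<\eta<1/2$. There is a circuit of size $(q^d/\eta)^{O(1)}$ which guesses $X$ from $B$ with error at most $P_e(\rho)+\eta$. It can be computed classically from the tree in time $(q^d/\eta)^{O(1)}$.
\end{thm}

A \emph{chain state} of length $m$ and memory $D$ is produced by channels $\cN_1,\dots,\cN_m$, each from a memory $\C^D$ to one emitted qubit and the memory. The memory starts in $\ket0$ and is discarded at the end. No stationarity or mixing is assumed. Every locally purified matrix product state with open boundary and bond dimension $D$ has this form \cite{seq}.

\begin{corol}\label{chain}
Two given chain states of length $m$ and memory $D$ can be distinguished, within $\eta$ of the optimal error probability, in quantum time $(2m/\eta)^{O(\log 2D)}$. Their trace distance can be estimated to within $\eta$ in the same time.
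\end{corol}

\subsection{Compression results}

\begin{thm}\label{copies}
Let $\sigma$ be a chain state of length $m$ and memory $D$, let $n$ be a power of 2, and let $80(mn)^22^{-n^\mu}\leq\delta<1$. Then $\sigma^{\otimes n}$ has a $(k,\delta)$-compressor with
$$k\leq nH(\sigma)+6mn^{1-\mu}$$
and size $(mn/\delta)^{O(\log2D)}$. A quantum algorithm with the same bound on its running time finds one with probability at least $2/3$.
\end{thm}

\begin{thm}\label{source}
Fix a mixing quantum hidden Markov source of entropy rate $s$, and a constant $c\geq1$. Then $\rho^{(N)}$ has a $(k,N^{-c})$-compressor of size polynomial in $N$, with
$$k\leq Ns+O(N^{1-1/440}).$$
It can be found in quantum polynomial time.
\end{thm}

Thus rate $s+\e$ is reached with block length, encoder size and decoder size all polynomial in $1/\e$. The rate is optimal: since $H(\rho^{(N)})\geq Ns$, Lemma \ref{comp} forces $k\geq Ns-O(1)$.

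\begin{remark}
The result concerns complexity and is not a practical design. The degree of the polynomial is large, and it grows with $a$, $c$ and $\log D$. The exponent $1/440$ has not been optimized, and the source must be known.
\end{remark}

\section{Compression}\label{scheme}

We describe the circuit of Theorem \ref{copies}. Let $M=mn$ and $\eta=\delta/(40M^2)$. The following lemma, proved in Section \ref{pfcopies}, supplies its components.

\begin{lemma}\label{tests}
For each position $p$, the following can be computed in time $(M/\eta)^{O(\log2D)}$.
\begin{enumerate}
\item A classical circuit $\hat y_p$ with $\Pr\{\hat y_p(Y_{<p})\neq Y_p\}\leq a_p+\eta/4$.
\item A quantum circuit $T_p$ which guesses $x_p$ from $\Z^x\omega\Z^x$, for every $x$ that vanishes after position $p$. Its error probability does not depend on $x$ and is at most $b_p+\eta/4$.
\end{enumerate}
\end{lemma}

\noindent{\bf Code construction.}\\
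1. Estimate the error probability of each $\hat y_p$ and each $T_p$ to within $\eta/4$, by preparing $\omega$ and running them.\\
2. Let $I_0$ be the set of $p$ for which the estimate for $\hat y_p$ is at most $3\eta/4$. Define $I_1$ in the same way from $T_p$.\\
3. Draw $t\in\F_2^{I_1}$ uniformly, and fix it as part of the code.

\begin{definition}
The \emph{phase reader} acts on the matrix, a register for $x\in\F_2^{I_1}$, and work qubits. It treats the positions $p\in I_1$ in decreasing order. For each, it applies $\Z^{x_{>p}}$ controlled on the register, runs $T_p$ without measuring, and adds the answer to bit $p$ of the register. It then undoes $T_p$ and $\Z^{x_{>p}}$.
\end{definition}

\noindent{\bf Polar compressor.}\\
1. Apply $G_n$ to each row.\\
2. Prepare $2^{-|I_1|/2}\sum_x(-1)^{t\cdot x}\ket x$, with $x\in\F_2^{I_1}$, and apply $\Z^x$ to the matrix.\\
3. Run the phase reader backwards.\\
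4. For $p$ in decreasing order, add $\hat y_p(y_{<p})$ to qubit $p$ if $p\in I_0$, and add $t_p$ if $p\in I_1$.\\
5. Keep the qubits of the matrix outside $I_0\cup I_1$.
\medskip

Step 3 erases $x$. The branches then interfere, which forces the coherent qubits to the value $t$. Step 4 clears these qubits together with the determined ones.

\section{Discrimination}

The operators in a tree have singular values on exponentially different scales, so they cannot be handled with one common normalization. We use a kind of floating point representation. An isometry attaches an integer label $e$ to the state, and the operator is stored divided by $2^e$. Labels for scales also appear in variable-time amplitude amplification \cite{amb}. Here the labels need only be right on average, while the representation stays exact. This is why each level of the tree costs only a constant factor when $q$ is fixed.

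A circuit $U$ \emph{encodes} $X$ if $X=(I\otimes\bra0)U(I\otimes\ket0)$, where the two ancilla registers may differ. We use the following standard facts \cite{gslw}.
\begin{itemize}
\item[(B1)] Encoded operators are closed under adjoints, products, tensor products, and linear combinations whose coefficients have total modulus at most 1. The size is at most the sum of the sizes, times a polynomial in the number of terms. Any contraction between registers of at most $j$ qubits has an encoding of size $2^{O(j)}$.
\item[(B2)] For odd $r$, define the even polynomial $f_r$ by $f_r(\sin\phi)=\sin(r\phi)/(r\sin\phi)$. If $X$ has an encoding of size $g$, then $f_r(|X|)$ and $rXf_r(|X|)$ have exact encodings of size $O_r(g)$. Also $0\leq1-f_r(u)^2\leq\min(1,r^2u^2)$ on $[0,1]$.
\item[(B3)] Let $X$ have an encoding of size $g$, and let $0<\theta,\gamma\leq1/2$. If $\|X^{-1}\|\leq1/\theta$, one can encode an operator within $\gamma$ of $\theta X^{-1}/2$. If $\|X\|\leq(1-\gamma)\theta$, one can encode an operator within $\gamma$ of $X/\theta$. In both cases the size is $g\,(\theta\gamma)^{-O(1)}$.
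\end{itemize}
Since exactness matters in (B2), its proof is recalled in Appendix B.

\begin{definition}
A \emph{scale} for a family $(R_x)$ is an isometry $V$ into a larger register, part of which holds an integer label $E$. Let $\Pi_e$ project on $E=e$, and let $w(k)=2^{k/4}(1+|k|)$ for $k\in\mathbb Z$. Define
$$L_x^{(k)}=\sum_e2^{-e}\,\Pi_{e+k}VR_xV^*\Pi_e,\qquad \cL=\sum_{x,k}w(k)\ket{x,k}\otimes L_x^{(k)} .$$
The scale has \emph{cost} $g$ if both $V$ and $\cL$ have encodings of size at most $g$. Its \emph{volume} is $\Psi=\tr(V^*2^EV)$.
\end{definition}

Note that $\cL^*\cL=\sum w(k)^2L_x^{(k)*}L_x^{(k)}$ commutes with $E$. Labels and differences of labels are stored in words of $b$ bits, with $b$ large enough that nothing overflows on the ranges of the isometries used. We take $q$ to be a power of 2.

\begin{lemma}[Combining]\label{merge}
Suppose $(R_x)$ and $(\tilde R_y)$ have scales of cost $g$ and volume at most $\Psi$. Then the family \eqref{comb} has a scale of cost $O(g)+(q2^b)^{O(1)}$ and volume at most $8q^2\Psi^2$.
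\end{lemma}

\begin{lemma}[Rescaling]\label{resc}
Suppose a family of width $q$ has a scale of cost $g$ and volume $\Psi$. Then it has one of cost $O(g)+2^{O(b)}$ and volume at most $\Psi/2+2^{19}q^2$.
\end{lemma}

\begin{lemma}[Measuring]\label{meas}
Suppose a binary source $\rho$ has a scale of cost $g$ and volume at most $\Psi$, where $\Psi\geq1$. Then a circuit of size $(g2^b\Psi/\eta)^{O(1)}$ guesses $X$ from $B$ with error at most $P_e(\rho)+O(\eta)$.
\end{lemma}

The circuit is built from the leaves up. At each node one combines once and rescales $O(\log q)$ times. At the root one measures.

\section{Proofs}

\subsection{Proof of Theorem \ref{main}}

For a binary source $\rho$, let
\begin{equation}\label{pm}
\rho^-_u=\sum_v\rho_{u+v}\otimes\rho_v,\qquad \rho^+_v=\sum_u\ket u\bra u\otimes\rho_{u+v}\otimes\rho_v .
\end{equation}
Take $n$ copies of $\rho$ and let $U^n=X^nG_n$. Write $\rho^{[i]}$ for the source with bit $U_i$ and side information $(U^{i-1},B^n)$. If $W$ and $W'$ are the transforms by $G_{n/2}$ of the odd and the even entries of $X^n$, then $(U_{2i-1},U_{2i})=(W_i+W_i',W_i')$. Hence the $\rho^{[i]}$ are the $n$ sources obtained by $\log n$ operations \eqref{pm}, up to a reordering of qubits and an invertible linear map on $U^{i-1}$. The chain rule gives $\sum_ih(\rho^{[i]})=nh(\rho)$.

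Let $F=2\|\sqrt{\rho_0}\sqrt{\rho_1}\|_1$ and $T=\|\rho_0-\rho_1\|_1$. We use
\begin{equation}\label{fvg}
1-T\leq F,\qquad F^2+T^2\leq1,\qquad h(\rho)\geq-\log\tfrac{1+T}2\geq1-2T.
\end{equation}
The first two are the Fuchs--van de Graaf inequalities, which hold for any prior. The third says that the conditional entropy is at least the conditional min-entropy \cite{tom}.

The next lemma follows the potential method of \cite{gx}. The recursion for $F$ is due to Wilde and Guha \cite{wg}; see \cite{hr} for an earlier bound on the speed of polarization with quantum side information.

\begin{lemma}\label{speed}
Let $\e=2^{-n^\mu}$. At most $\frac{14}{13}n^{1-\mu}$ of the sources $\rho^{[i]}$ have $\min(F,T)>\e$. At most $nh(\rho)+3n^{1-\mu}$ of them have $F>\e$.
\end{lemma}

\begin{proof}
We first check that
$$F^+=F^2,\qquad F^-\leq2F,\qquad T^-=T^2,\qquad T^+\leq2T.$$
The quantity $\|\sqrt A\sqrt B\|_1$ is multiplicative under tensor products, additive under direct sums and subadditive in each argument. This gives the first two relations. For the others, let $\Delta=\rho_0-\rho_1$ and $\Sigma=\rho_0+\rho_1$. Then $\rho_0^--\rho_1^-=\Delta\otimes\Delta$, and the two blocks of $\rho_0^+-\rho_1^+$ are $\frac12(\Sigma\otimes\Delta\pm\Delta\otimes\Sigma)$.

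Let $\lambda=-\log\min(F,T)$, which lies in $[\frac12,\infty]$ by \eqref{fvg}. One of the two operations yields $\lambda'\geq2\lambda$, and the other yields $\lambda'\geq\max(\lambda-1,\frac12)$. So a uniformly random operation multiplies $1/(\lambda+6)$, in expectation, by at most
$$\frac12\left(\frac{\lambda+6}{2\lambda+6}+\frac{\lambda+6}{\max(\lambda-1,\frac12)+6}\right).$$
This function is convex on $[\frac12,\frac32]$ and decreasing afterwards. Its values at $\frac12$ and $\frac32$ are $\frac{27}{28}$ and $\frac{155}{156}$, both less than $2^{-2\mu}$. After $\log n$ steps, $\E[1/(\lambda+6)]\leq\frac2{13}n^{-2\mu}$. Markov's inequality gives
$$\Pr\{\lambda<n^\mu\}\leq\tfrac2{13}(n^\mu+6)n^{-2\mu}\leq\tfrac{14}{13}n^{-\mu}.$$
By \eqref{fvg} and the chain rule, at most $nh(\rho)+2\e n$ indices have $T\leq\e$. Since $2\e\leq\frac32n^{-\mu}$, the second claim follows.
\end{proof}

Let $\sigma_j$ be $\sigma$ with its first $j$ qubits dephased. We attach two binary sources to row $j$. In the \emph{amplitude source} $\alpha^j$, the bit is the measured value of qubit $j$ of $\sigma$, and the side information is the measured value of the earlier qubits. The \emph{phase source} is $\beta^j_x=\frac12\Z_j^x\sigma_{j-1}\Z_j^x$. We have $\sum_jh(\alpha^j)=H(\sigma_m)$ and $h(\beta^j)=1+H(\sigma_{j-1})-H(\sigma_j)$, so
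\begin{equation}\label{cons}
\sum_{j=1}^m\bigl(h(\alpha^j)+h(\beta^j)\bigr)=m+H(\sigma).
\end{equation}

\begin{lemma}\label{ident}
If $p$ is entry $i$ of row $j$, then $a_p=P_e((\alpha^j)^{[i]})$ and $b_p=P_e((\beta^j)^{[n+1-i]})$.
\end{lemma}

\begin{proof}
The first identity holds because $G_n$ is invertible on the earlier rows.

For the second, note that dephasing a whole row commutes with $G_n$. Applying $\Z^u$ to row $j$ after the transform is the same as applying $\Z^x$ before it, where $u=xG_n^{T}$. The matrix $G_n^T$ is $G_n$ with the order of its rows and of its columns reversed. So, up to a known CNOT circuit, $(\beta^j)^{[n+1-i]}$ is the following task. Uniform phase flips are applied to rows $1,\dots,j$ of $\omega$, the flips after $p$ are revealed, and the flip at $p$ is to be guessed. Undoing the revealed flips leaves the pair of states that defines $b_p$.
\end{proof}

We now prove the third item. Let $\hat y$ be the best guess of $Y_p$, and let $O=\Z_p(-1)^{\hat y(y_{<p})}$. The earlier positions of $\omega_{<p}$ are classical, so $\Z_p\omega_{<p}\Z_p=O\omega_{<p}O$. Since $\tr(O\omega_{<p})=1-2a_p$, the two states in $b_p$ have purifications with overlap $1-2a_p$. Their trace distance is then at most $2\sqrt{a_p}$, and $b_p\geq\frac12-\sqrt{a_p}$. If $a_p\leq1/9$, this gives $b_p\geq1/6$.

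The first two items are trivial unless $n^\mu>3$, so assume $\e<1/8$. By \eqref{fvg}, $F\leq\e$ implies $P_e\leq\e/2$, and by definition $T\leq\e$ implies $P_e\geq\frac12-\e/2$. Apply Lemma \ref{speed} to the $2m$ sources. Its first claim gives the first item, since $(0,0)$ is excluded. Its second claim and \eqref{cons} give
$$|\{p:a_p\leq\e/2\}|+|\{p:b_p\leq\e/2\}|\geq mn-nH(\sigma)-6mn^{1-\mu}.$$
The two sets are disjoint, which gives the second item. \qed

\subsection{Proof of Theorem \ref{disc}}

\begin{proof}[Proof of Lemma \ref{merge}]
Let $K$ be the isometry that appends the new label $E+\tilde E+\log(4q^2)$. Let $V'=K(V\otimes\tilde V)$, tensored with the identity on the new qubit if there is one. Its volume is at most $2\cdot4q^2\Psi^2$. Differences of labels add, so
$$\cL'=\frac{S}{q^2}\cdot\frac{\Omega}{4}\cdot K(\cL\otimes\tilde\cL)K^*,$$
where identities on the other registers are omitted and
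$$S=\sum_{z,x,y}\ket z\bra{x,y}\otimes S_{zxy},\qquad
\Omega=\sum_{k,l}\frac{w(k+l)}{w(k)w(l)}\ket{k+l}\bra{k,l}.$$
We have $\|S\|\leq q^{3/2}$. The rows of $\Omega$ have disjoint supports, and its entries are at most $(1+|k|)^{-1}+(1+|l|)^{-1}$. Hence $\|\Omega\|\leq2(\pi^2/3-1)^{1/2}<4$. Now apply (B1).
\end{proof}

\begin{proof}[Proof of Lemma \ref{resc}]
The label will be lowered where $\cL$ is small, and raised elsewhere. Let $r=333$ and $P=f_r(|\cL|)$, which commutes with $E$. Let $U$ encode $P$. Define an isometry $J$ as follows. Copy the label into a new register and run $U$. Subtract 3 from the copy if the ancillas of $U$ are all zero, and add 3 otherwise. The copy is the new label $E'$, and $V'=JV$.

Write $J=J_-+J_+$ according to the two cases:
\begin{align*}
J_-&=\sum_eP\Pi_e\otimes\ket0\otimes\ket{e-3},\\
J_+&=\sum_e\Bigl[\bigl(I\otimes(I-\ket0\bra0)\bigr)U(\Pi_e\otimes\ket0)\Bigr]\otimes\ket{e+3}.
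\end{align*}
Their ranges are orthogonal, and
$$J_-^*J_-=P^2,\qquad J_+^*J_+=I-P^2,\qquad\Pi'_{e\pm3}J_\pm=J_\pm\Pi_e .$$
Also $J_-=\iota P$, where $\iota$ is the isometry that appends $\ket0\ket{E-3}$.

\emph{Cost.} Let $\Theta_j=\sum_k\frac{w(k+j)}{w(k)}\ket{k+j}\bra k$, so that $\|\Theta_j\|\leq w(j)$. Expanding $V'R_xV'^*$ and following the labels gives
$$\cL'=\sum_{u,v\in\{-1,+1\}}8^{-u}\,(\Theta_{3v-3u}\otimes J_v)\,\cL\,J_u^* .$$
By (B1), the two terms with $u=+1$ are encoded operators times coefficients of total $(1+w(-6))/8<1/2$. For $u=-1$ we write $\cL J_-^*=r^{-1}(r\cL P)\iota^*$, and $r\cL P$ is encoded by (B2). These two terms have coefficients of total $8(1+w(6))/r<1/2$. So $\cL'$ is exactly encoded, with size $O(g)+2^{O(b)}$. The same holds for $V'$.

\emph{Volume.} Since $P^2\leq I$ and $VV^*\leq I$,
\begin{align}
\Psi'&=\tfrac18\tr(V^*2^EP^2V)+8\tr\bigl(V^*2^E(I-P^2)V\bigr)\notag\\
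&\leq\frac\Psi8+8\sum_e2^e\tr\bigl(\Pi_e(I-P^2)\bigr).\label{vol}
\end{align}
Let $\tau=1/(54rq)$ and fix $e$. Use the singular value decomposition to write $R_x=R_x^>+R_x^\leq$, where $R_x^>$ keeps the singular values above $\tau2^e$. By linearity this splits $\cL\Pi_e$ as $A_e+B_e$. The rank of $A_e$ is at most the total number $n_e$ of such singular values, over all $x$. Let $\varsigma_i$ be the singular values of $\cL\Pi_e$. By (B2) and the Eckart--Young theorem,
$$\tr\bigl(\Pi_e(I-P^2)\bigr)\leq\sum_i\min(1,r^2\varsigma_i^2)\leq n_e+r^2\|B_e\|_2^2 .$$

A singular value $\varsigma$ of some $R_x$ contributes at most $2\varsigma/\tau$ to $\sum_e2^en_e$. Hence $\sum_e2^en_e\leq2q/\tau$.

Next let $\nu_e=\tr(V^*\Pi_eV)$, so that $\Psi=\sum_e2^e\nu_e$. Since $\|R_x^\leq\|\leq\tau2^e$,
$$\|2^{-e}\,\Pi_{e+k}VR_x^\leq V^*\Pi_e\|_2^2\leq\tau^2\min(\nu_e,\nu_{e+k}).$$
Moreover $\sum_e2^e\min(\nu_e,\nu_{e+k})\leq\min(1,2^{-k})\Psi$. Therefore
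$$\sum_e2^e\|B_e\|_2^2\leq q\tau^2\Psi\sum_{k\in\mathbb Z}(1+|k|)^22^{-|k|/2}\leq135\,q\tau^2\Psi .$$
Substituting in \eqref{vol},
$$\Psi'\leq\frac\Psi8+\frac{16q}\tau+1080\,qr^2\tau^2\Psi\leq\frac\Psi2+2^{19}q^2. \qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{meas}]
We may assume $\eta<1/4$. Let $\Delta=\rho_0-\rho_1$ and $R=V\Delta V^*$. The optimal observable is the sign of $\Delta$, and we build a regularized version of it. Let $\mathcal H$ be the space of $B$, of dimension at most $2^g$, and put
$$u_0=\frac\eta{\dim\mathcal H},\qquad u_1=\frac1\eta,\qquad\ell=\ln\frac{u_1}{u_0},\qquad\kappa=\frac\eta{\ell\Psi}.$$
With $A=\kappa2^E+iR$, define the Hermitian operator
$$Q=-\frac2\pi\int_{u_0}^{u_1}V^*\im\bigl[(u+A)^{-1}\bigr]V\,du .$$

\emph{Norm.} If the integral ran to infinity, it would give $\frac2\pi V^*\im[\ln(u_0+A)]V$. Now $u_0+A$ has positive definite real part, and the functions $\frac\pi2\pm i\ln z$ have positive real part on the right half-plane. By von Neumann's inequality for the half-plane, such functions take such an operator to one with positive semidefinite real part. So $\|\im\ln(u_0+A)\|\leq\pi/2$. The tail beyond $u_1$ has norm at most $\eta$, because $\|\im[(u+A)^{-1}]\|\leq\|R\|/u^2$. Hence $\|Q\|\leq1+\eta$.

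\emph{Performance.} Define $N_u$ by $(u+N_u)^{-1}=V^*(u+\kappa2^E)^{-1}V$. The resolvent identity gives
$$V^*(u+A)^{-1}V=(u+N_u+i\Delta)^{-1}.$$
Clearly $N_u\geq0$. The inequality $(V^*X^{-1}V)^{-1}\leq V^*XV$, for $X>0$, gives $\tr N_u\leq\kappa\Psi$. Since $\|\Delta(u+i\Delta)^{-1}\|\leq1$ and $\|(u+N_u+i\Delta)^{-1}\|\leq1/u$,
$$\bigl|\tr\Delta(u+N_u+i\Delta)^{-1}-\tr\Delta(u+i\Delta)^{-1}\bigr|\leq\frac{\kappa\Psi}u .$$
The right side integrates to $\eta$. Summing over the eigenvalues $\lambda$ of $\Delta$,
$$\tr(\Delta Q)\geq\frac2\pi\sum_\lambda\int_{u_0}^{u_1}\frac{\lambda^2\,du}{u^2+\lambda^2}-\eta\geq\|\Delta\|_1-3\eta .$$

\emph{Implementation.} The operator $2^{-E/2}V\rho_xV^*2^{-E/2}=\sum_k2^{-k/2}L_x^{(k)}$ is Hermitian. It therefore equals $X+X^*$, with $X=\frac12L_x^{(0)}+\sum_{k>0}2^{-k/2}L_x^{(k)}$. This $X$ is $\cL$ followed by a row vector of norm at most 1 on the $(x,k)$ register. Hence $\Lambda/4$ is encoded, where $\Lambda=2^{-E/2}R\,2^{-E/2}$. Now
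$$u(u+A)^{-1}=C_u\bigl(I+i\kappa^{-1}C_u'\Lambda C_u'\bigr)^{-1}C_u,$$
where $C_u=(u/(u+\kappa2^E))^{1/2}$ and $C_u'=(I-C_u^2)^{1/2}$ are contractions on the label register. The operator being inverted has singular values in $[1,1+4/\kappa]$. So (B1) and (B3) encode $\frac12u(u+A)^{-1}$ to any inverse polynomial accuracy.

The operator $u(u+A)^{-1}$ is 2-Lipschitz in $\ln u$. A Riemann sum in $\ln u$ with polynomially many terms therefore encodes $Q/(2\ell)$ to any inverse polynomial accuracy. By (B3) we obtain an encoding of some $Q'$ with $\|Q'-(1-2\eta)Q\|\leq\eta$. The Hadamard test on this encoding is the measurement $\frac12I\pm\frac14(Q'+Q'^*)$. Its error probability is $\frac12(1-\operatorname{Re}\tr\Delta Q')\leq P_e(\rho)+O(\eta)$.
\end{proof}

We now prove the theorem, by giving every node a scale of volume at most $2^{21}q^2$. At a leaf, let $V$ append the constant label $\log q$. Then $\cL$ is a contraction and $\Psi=2q$. At an inner node, apply Lemma \ref{merge} once. Then $O(\log q)$ applications of Lemma \ref{resc} restore the bound on the volume.

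From one level to the next, the largest modulus of a label at most doubles and then grows by $O(\log q)$. So we can take $2^b=O(2^d\log q)$. The cost $g_j$ at height $j$ satisfies $g_0\leq q^{O(d)}$ and $g_{j+1}\leq q^{O(1)}g_j+q^{O(d)}$. Hence $g_d\leq q^{O(d)}$. Lemma \ref{meas}, with $\eta$ reduced by a constant factor, finishes the proof. Every step is an explicit operation on circuits. \qed

\begin{proof}[Proof of Corollary \ref{chain}]
Call a binary source a \emph{chain source} if $B$ is emitted by a chain and $X$ is left in its final memory. For an interval $I$ of steps, let $\cN_I$ be the composed channel. Define operators on the qubits emitted during $I$ by
$$R^I_{ij,kl}=\bra k\,\cN_I(\ket i\bra j)\,\ket l .$$
Channels contract the trace norm, so these form a family of width $D^4$. For adjacent intervals,
$$R^{I\cup I'}_{ij,kl}=\sum_{u,v}R^I_{ij,uv}\otimes R^{I'}_{uv,kl}.$$
The source is $(R_{00,00},R_{00,11})$ for the full interval. So it is the root of a tree of depth $\lceil\log m\rceil$ and width $D^4$.

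Two chain states with given priors form a chain source with memory $2D$: draw $X$ in the first step and keep it in the memory. Theorem \ref{disc} gives the first claim. For the second, take equal priors and estimate the error of the circuit by sampling.
\end{proof}

\subsection{Proof of Theorem \ref{copies}}\label{pfcopies}

\begin{proof}[Proof of Lemma \ref{tests}]
The probability of any prefix of measured values of $\sigma$ is given by a product of $D^2\times D^2$ matrices. Round the conditional probabilities to polynomially many bits, so that the law of $Y$ changes by at most $\eta/8$ in total variation. Given the earlier rows, the entries of a row are independent before the transform. So Ar\i kan's recursion \cite{ari3}, in exact arithmetic, computes the best guess for the rounded law in polynomial time. Under the true law its error is at most $a_p+\eta/4$.

Let $p$ be entry $i$ of row $j$. The source $\beta^j$ is a chain source with memory $2D$, and both operations \eqref{pm} have the form \eqref{comb}. So $(\beta^j)^{[n+1-i]}$ is the root of a tree of depth $\lceil\log m\rceil+\log n$ and width $(2D)^4$. Theorem \ref{disc} gives a circuit that solves the task in the proof of Lemma \ref{ident} with error at most $b_p+\eta/4$.

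The circuit $T_p$ draws $v$ uniformly on rows $1,\dots,j$ and applies $\Z^v$. It runs the circuit just described, giving it the entries of $v$ after $p$, and adds $v_p$ to the answer. The vector $x+v$ is uniform on these rows and agrees with $v$ after $p$. So the error probability is that of the task, whatever $x$ is.
\end{proof}

With polynomially many samples, all the estimates in the construction are accurate with probability at least $0.99$. Assume that they are. Then every selected circuit has error at most $\eta<1/9$, so $I_0$ and $I_1$ are disjoint by Theorem \ref{main}. The hypothesis on $\delta$ says that $\e/2\leq\eta/4$. So every position with $\min(a_p,b_p)\leq\e/2$ is selected, and Theorem \ref{main} gives the bound on $k$.

It remains to bound the error. Let $\ket\psi$ purify $\omega$, and let $\mathcal R$ be the phase reader. Work qubits in state $\ket0$ are omitted from the notation. Suppose a circuit gives the right answer with probability at least $1-\eta$. Running it, adding its answer to a register and undoing it then differs from adding the right answer by a vector of norm at most $2\sqrt\eta$. Summing over the steps of the reader gives, for every $x\in\F_2^{I_1}$,
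$$\mathcal R^*\bigl(\Z^x\ket\psi\ket x\bigr)=\Z^x\ket\psi\ket0+\ket{e_x},\qquad\|e_x\|\leq2M\sqrt\eta .$$
Let $P_t=2^{-|I_1|}\sum_x(-1)^{t\cdot x}\Z^x$, which is the projector on $y_{I_1}=t$. After step 3 the state is
$$2^{|I_1|/2}P_t\ket\psi\ket0+\ket{e^t},\qquad\ket{e^t}=2^{-|I_1|/2}\sum_x(-1)^{t\cdot x}\ket{e_x}.$$
By Parseval's identity, $\E_t\|e^t\|^2\leq4M^2\eta$.

Let $P_{\rm bad}$ project on the $y$ with $\hat y_p(y_{<p})\neq y_p$ for some $p\in I_0$. Then
$$\E_t\bigl\|2^{|I_1|/2}P_{\rm bad}P_t\psi\bigr\|^2=\sum_t\|P_{\rm bad}P_t\psi\|^2=\|P_{\rm bad}\psi\|^2\leq M\eta .$$
Step 4 sends every other $y$ with $y_{I_1}=t$ to a string that vanishes on $I_0\cup I_1$. So the failure probability, averaged over $t$, is at most $2(4M^2\eta+M\eta)\leq\delta/4$. By Markov's inequality, at least three quarters of the choices of $t$ give a $(k,\delta)$-compressor. The bounds on size and running time follow from Lemma \ref{tests}. \qed

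\subsection{Proof of Theorem \ref{source}}

We may assume that $N$ is large. The memory has finite dimension, so $\Phi^t$ converges exponentially fast, in diamond norm, to the channel that replaces the memory by $\pi$.

Let $n$ be the power of 2 in $[\sqrt N,2\sqrt N)$. Let $t=\lceil C\log N\rceil$ for a large constant $C$, and let $L=\lfloor N/n\rfloor-t$. Select $n$ blocks of $L$ symbols, separated by gaps of $t$ symbols. The other symbols, at most $n(t+1)$ of them, are stored as they are. Replacing $\Phi^t$ by its limit in each gap shows that the joint state of the blocks is within trace distance $N^{-c}/2$ of $(\rho^{(L)})^{\otimes n}$.

By emitting the qubits of a symbol one at a time, we can view $\rho^{(L)}$ as a chain state of length $aL$ and memory $2^aD$. Apply Theorem \ref{copies} with $\delta=N^{-c}/2$. The success probability of a compressor depends only on the state of its input. So on the true source it fails with probability at most $N^{-c}$.

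A block is produced from the memory alone. By data processing, its mutual information with the preceding symbols is at most $2\log D$. Hence $H(\rho^{(jL)})\geq j\,(H(\rho^{(L)})-2\log D)$ for all $j$, which gives $H(\rho^{(L)})\leq Ls+2\log D$. The number of stored qubits is therefore at most
$$n(Ls+2\log D)+6aLn^{1-\mu}+an(t+1)\leq Ns+O(N^{1-\mu/2}).$$
Since $\mu/2=1/440$, this proves the theorem. \qed

\section{Appendix A: proof of Lemma \ref{comp}}

Let $W$ be the isometry that appends the ancillas and runs the circuit. Let $P$ project on the event that all undesignated qubits are zero. One Kraus operator of compression followed by decompression is $W^*PW$. So the entanglement fidelity is at least $(\tr\omega W^*PW)^2\geq(1-\delta)^2$.

Measuring $P$ on $W\omega W^*$ and forgetting the outcome does not decrease the entropy. The two resulting blocks have ranks at most $2^k$ and $2^M$, and the second has weight at most $\delta$. Hence $H(\omega)\leq1+k+\delta M$.

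\section{Appendix B: proof of (B2)}

This is amplitude amplification \cite{bhmt}. Let $U$ encode $X$, and let $\Pi$ and $\tilde\Pi$ project on zero ancillas at the input and at the output. Put
$$\Gamma=(2\Pi-I)\,U^*(I-2\tilde\Pi)U.$$
A right singular vector of $X$ with singular value $\sin\phi$ lies in an invariant subspace, of dimension at most two, on which $\Gamma$ is a rotation by $2\phi$. So $U\Gamma^{(r-1)/2}$ encodes $X$ with $\sin\phi$ replaced by $\sin r\phi$, which is $rXf_r(|X|)$.

Likewise $\Gamma^j$ encodes $|X|$ with $\sin\phi$ replaced by $\cos2j\phi$. Since
$$f_r(\sin\phi)=\frac1r\sum_{|j|\leq(r-1)/2}\cos2j\phi ,$$
the operator $f_r(|X|)$ is an average of $r$ encoded operators, and $|f_r|\leq1$. Finally, $1-\cos2j\phi\leq2j^2\sin^2\phi$ gives $1-f_r(u)^2\leq2(1-f_r(u))\leq r^2u^2$.

\end{document}
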